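\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{corol}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{exa}[theor]{Example}
\newtheorem{rem}[theor]{Remark}

\def\sym{\mathfrak{S}}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\CC{({\mathbb C}^\star)}
\def\CP{\mathbb C\mathbb P}
\def\tT{\widetilde T}
\def\tG{\widetilde G}

\title[Sparse systems and the logarithms of their roots]{Galois groups of sparse polynomial systems and the logarithms of their roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If a general system of sparse polynomial equations can be simplified by a monomial substitution, then its Galois group lies in a wreath product. Esterov and Lang found a necessary condition and a sufficient condition for the two groups to coincide.

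We give a short proof of their theorem by letting the monodromy act on the logarithms of the roots. A dimension count and one tangent line to a curve show that the product of the roots is the only constraint on this action. The same argument shows that their necessary condition is sufficient, and gives the Galois group of every irreducible system.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{One sparse equation.}
Let $0<a_1<\ldots<a_k$ be integers with greatest common divisor $q$. The roots of a generic polynomial
\begin{equation}\label{eq:uni}
c_0+c_1x^{a_1}+\ldots+c_kx^{a_k}
\end{equation}
form $a_k/q$ orbits under multiplication by the $q$-th roots of unity. Loops in the space of coefficients permute the roots, and the resulting \emph{Galois group} commutes with this multiplication.

\begin{defin}\label{defwr}
Let an abelian group $D$ act freely on a set, with $d$ orbits represented by $\xi_1,\ldots,\xi_d$. A permutation commuting with $D$ is given by
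$$\xi_i\mapsto\xi_{\sigma(i)}+h_i,\qquad h\in D^d,\ \sigma\in\sym_d.$$
Those with $\sigma$ in a subgroup $G\subset\sym_d$ form the \emph{wreath product} $D\wr G$. The \emph{sum map} is the homomorphism $s:D\wr G\to D$, $s(h,\sigma)=h_1+\ldots+h_d$. It does not depend on the representatives.
\end{defin}

\begin{theor}[\cite{DZ}, {\cite[Theorem 1.5]{EL}}]\label{thuni}
The polynomial \eqref{eq:uni} has Galois group $(\Z/q\Z)\wr\sym_{a_k/q}$.
\end{theor}

Esterov and Lang \cite{EL} discovered that the analogous statement for systems of equations can fail, and their main result gives conditions for it to hold or fail. Our purpose is to simplify the proof. Statements of \cite{EL} are numbered as in its arXiv version.

\subsection{Structure of the paper.}
There are two independent parts.

(1) Theorem \ref{thcover} contains the general criteria of \cite{EL} for enumerative problems and for connectivity. Section 2 obtains both directly from path lifting.

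(2) Theorem \ref{thEL} is the main result of \cite{EL} on sparse systems. Section 3 proves it in the sharper form of Theorem \ref{thmain}, and then derives its special cases, including Theorem \ref{thuni}.

\subsection{Wreath enumerative problems.}
Homology is taken with integer coefficients. Call a covering $\phi:\tT\to T$ of path-connected spaces \emph{abelian} if $\phi_*\pi_1(\tT)$ contains the commutator subgroup of $\pi_1(T)$, and put $D=H_1(T)/\phi_*H_1(\tT)$. For manifolds, such a covering is Galois with deck group $D$. The strongly inductive coverings of \cite{EL} are abelian by definition.

An \emph{enumerative problem} is an algebraic set $U\subset T\times C$, where $T$ and $C$ are smooth connected varieties and $U\to C$ is a $d$-sheeted covering. Let $G\subset\sym_d$ be its monodromy group. The preimage of $U$ in $\tT\times C$ also covers $C$, with a monodromy group $\tG\subset D\wr G$.

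Fix an ordering $\delta$ of the $d$ solutions over a base point. If a loop in $C$ returns every solution to its place, the solutions trace $d$ loops in $T$. The resulting tuples of homology classes form the \emph{solution lattice} $H_\delta\subset H_1(T)^d$.

\begin{theor}[cf.\ {\cite[Theorems 1.19 and 1.22]{EL}}]\label{thcover}
Let $\phi:\tT\to T$ be an abelian covering.

1) For an enumerative problem as above, $\tG=D\wr G$ if and only if $H_\delta+\phi_*H_1(\tT)^d=H_1(T)^d$.

2) For a path-connected subset $j:V\hookrightarrow T$, the set $\phi^{-1}(V)$ is path-connected if and only if $j_*H_1(V)+\phi_*H_1(\tT)=H_1(T)$.
\end{theor}

\subsection{Systems of sparse equations.}
For sparse systems, $T=\CC^n$, and $H=H_1(T)$ is the lattice dual to the lattice $\Z^n$ of monomials. We identify $T$ with $\C^n/H$ by the map $\exp(\xi)=(e^{2\pi i\xi_1},\ldots,e^{2\pi i\xi_n})$.

Let $A=(A_1,\ldots,A_n)$ be finite subsets of $\Z^n$, and let $\C^A$ be the space of systems $f=(f_1,\ldots,f_n)$ with $f_i=\sum_{a\in A_i}c_{i,a}x^a$. Dividing by monomials, we arrange that $0\in A_i$. For $I\subset\{1,\ldots,n\}$, write $r(I)$ for the rank of the lattice generated by the sets $A_i$, $i\in I$. By Bernstein's theorem \cite{B}, a generic system has $d$ roots in $T$, all simple, where $d$ is the lattice mixed volume of the convex hulls of the $A_i$. By Minkowski's criterion, $d>0$ exactly when $r(I)\geqslant|I|$ for all $I$.

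\begin{defin}
The tuple $A$ is \emph{reduced} if its sets together generate $\Z^n$. It is \emph{irreducible} if $r(I)>|I|$ whenever $0<|I|<n$.
\end{defin}

From now on, $A$ is reduced and irreducible, so $d>0$. A sublattice $L\subset H$ of finite index defines a monomial substitution $\C^n/L\to T$. Applying it to the general system in $\C^A$ gives a system whose Galois group we denote by
$$G_{L,A}\subset(H/L)\wr\sym_d.$$
Every irreducible tuple of positive mixed volume arises in this way: take for $\Z^n$ the lattice that it generates, and for $L$ the dual of its ambient lattice.

\subsection{Resultants and the main result.}\label{ssres}
For a primitive $\gamma\in H$, let $A_i^\gamma$ be the subset of $A_i$ where $\gamma$ is maximal, and let $f_i^\gamma$ be the part of $f_i$ supported there. The roots of $f^\gamma=(f_1^\gamma,\ldots,f_n^\gamma)$ are invariant under the one-parameter subgroup $T_\gamma\subset T$ with direction $\gamma$. The pairs $(x,f)\in(T/T_\gamma)\times\C^A$ with $f^\gamma(x)=0$ form a vector bundle $U_\gamma$ over $T/T_\gamma$, of total dimension $\dim\C^A-1$. Let $R_\gamma$ be the closure of its image in $\C^A$.

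\begin{defin}
The vector $\gamma$ is \emph{essential} if $R_\gamma$ is a hypersurface. In this case, $d_\gamma$ denotes the degree of $U_\gamma\to R_\gamma$.
\end{defin}

The statement in \cite{EL} uses the following description \cite[Theorem 1.1 and Corollary 1.1]{S}. Let $r_\gamma(I)$ be the dimension of the convex hull of $\sum_{i\in I}A_i^\gamma$. Then $\gamma$ is essential if and only if $r_\gamma(I)\geqslant|I|-1$ for all $I$. In this case there is a unique minimal set $K_\gamma$ with $r_\gamma(K_\gamma)<|K_\gamma|$, and $R_\gamma$ is the closure of the set of $f$ for which the $f_i^\gamma$, $i\in K_\gamma$, have a common root in $T$.

In particular, essential vectors are facet normals of the convex hull $\Delta$ of $A_1+\ldots+A_n$. The indexed family $(A_i^\gamma)_{i\in K_\gamma}$ is called the \emph{essential tuple} of $\gamma$. For an essential tuple $B$, let $\mathcal G_B$ be the set of vectors that give it. Put
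$$v_B=\sum_{\gamma\in\mathcal G_B}d_\gamma\gamma,\qquad \Lambda=\sum_B\Z v_B\subset H.$$
Finally, call $\gamma$ a \emph{common normal} if every $A_i^\gamma$ has dimension $n-1$. Common normals are essential, with $K_\gamma=\{1,\ldots,n\}$. They are the vectors $\gamma_B$, $B\in\mathcal E_0$, of \cite{EL}.

\begin{theor}[{\cite[Theorem 3.14]{EL}}]\label{thEL}
1) If $\Lambda+L\ne H$, then $H_\delta+L^d\ne H^d$ and $G_{L,A}\ne(H/L)\wr\sym_d$.

2) If $H$ is generated by $L$ and the vectors $d_\gamma\gamma$ for the common normals $\gamma$, then $H_\delta+L^d=H^d$ and $G_{L,A}=(H/L)\wr\sym_d$.
\end{theor}

Our proof yields the following formulas, which contain both parts.

\begin{theor}\label{thmain}
We have $H_\delta=\{h\in H^d\mid h_1+\ldots+h_d\in\Lambda\}$ and
$$G_{L,A}=\big\{g\in(H/L)\wr\sym_d\;\big|\;s(g)\in(\Lambda+L)/L\big\}.$$
Thus the index of $G_{L,A}$ in the wreath product is $|H/(\Lambda+L)|$.
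\end{theor}

This also answers the first two questions of \cite[Remark 1.34]{EL} for irreducible tuples. The explicit criteria of that paper read as follows.

\begin{corol}[{\cite[Theorems 3.5 and 1.32]{EL}}]\label{corspecial}
For a common normal $\gamma$, the number $d_\gamma$ is the index in $\ker\gamma$ of the lattice generated by the differences of points within each $A_i^\gamma$. Moreover:

1) If the convex hulls of the $A_i$ have the same normal fan, then $G_{L,A}$ is the whole wreath product if and only if $L$ and the vectors $d_\gamma\gamma$, for the facet normals $\gamma$, generate $H$.

2) If $\{0,e_1,\ldots,e_n\}\subset A_i\subset\Z^n_{\geqslant0}$ for all $i$, then $G_{L,A}$ is the whole wreath product.

3) The same is true if $n=2$, $A_1=A_2$, and the points of $A_1$ on the boundary of its convex hull include $0$ and generate $\Z^2$.
\end{corol}

\begin{exa}
1) Two equations supported at $\{0,(\pm1,\pm1)\}$ correspond to $A_1=A_2=\{0,\pm e_1,\pm e_2\}$ and the lattice $L$ of vectors with even coordinate sum. Here $d=4$, and the $v_B$ are $(\pm1,\pm1)$, so $\Lambda=L$. The Galois group consists of the signed permutations of four letters with an even number of sign changes, in agreement with \cite[Example 1.33]{EL}.

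2) The pair $A_1=\{0,e_1,e_2\}$, $A_2=-A_1$ has no common normals, and the $v_B$ are $\pm(1,0),\pm(0,1),\pm(1,1)$. For $L\ne H$, neither part of Theorem \ref{thEL} applies. By Theorem \ref{thmain}, the group is the whole wreath product.
\end{exa}

\subsection{Comparison with earlier work.}
The proof in \cite{EL} starts from Esterov's theorem $G_{H,A}=\sym_d$ \cite{E} and builds elements of $H_\delta$ by following individual roots near infinity. This requires the description of the bifurcation set by Cayley discriminants, a tangency analysis in a toric compactification of a degenerating family, and a lemma on mixed volumes. None of these is used here, and $G_{H,A}=\sym_d$ comes out as the case $L=H$. We obtain the whole kernel of the sum map from one collision of two roots inside the torus. At infinity, only the product of the roots has to be examined. Besides the results quoted above, we use only textbook algebraic geometry.

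\begin{rem}
1) Combining double transitivity with a transposition is the method of Harris \cite{H}. Esterov \cite{E} applied it to reduced systems, and the curve in Lemma \ref{lswap} is taken from his proof. The point of the present argument is that the method works on the universal covering of the torus. The irreducibility of that curve is a case of a theorem of Khovanskii \cite{K}. We prove it by counting pairs of points, as Zhizhin does in \cite{Z}.

2) Lemma \ref{lprod} is the known formula for the product of the roots, see \cite{PS} and \cite[Corollary 1.3]{DS}. It is quoted in \cite{EL} to prove Theorem \ref{thEL}.1, and our upper bound on the group is the same argument. We include a proof of the formula for completeness.

3) In \cite{EL26}, Esterov and Lang obtain answers of the same shape as Theorem \ref{thmain} for univariate polynomials with parameters and for reducible pairs. They also suggest that the product of the roots is the thing to study for irreducible tuples. The survey \cite{SY} records the determination of $G_{L,A}$ as open. These groups are also the subject of the lecture \cite{Fi}, and, as I recall, T.~Yahl has announced in talks a determination of them through an analogue of double transitivity. I have seen no written proof, and I claim no priority for the statement of Theorem \ref{thmain}.
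\end{rem}

\section{Abelian coverings and the proof of Theorem \ref{thcover}}

The subgroup $\phi_*\pi_1(\tT)$ contains all commutators, so it is normal in $\pi_1(T)$, with quotient $D$. Hence $D$ acts freely and transitively on each fiber of $\phi$, and a loop in $T$ translates the fiber over its base point by its class in $D$.

\begin{proof}[Proof of Theorem \ref{thcover}]
1) Both $\tG$ and $D\wr G$ map onto $G$, so they coincide if and only if $\tG\cap D^d=D^d$. The elements of $\tG\cap D^d$ come from the loops in $C$ that return every solution to its place. Such a loop translates the fiber over the $i$-th solution by the class of the trajectory of that solution. So $\tG\cap D^d$ is the image of $H_\delta$ in $D^d$, and the claim follows.

2) The path components of $\phi^{-1}(V)$ correspond to the orbits of $\pi_1(V)$ on a fiber. These correspond to the cosets of the image of $H_1(V)$ in $D$.
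\end{proof}

\begin{rem}
No assumption on the degree or on torsion is needed. The lens space of \cite[Example 1.24]{EL} is not an obstacle. The subgroup of $\Z/p\Z$ carried there by the image of a punctured line is the stabilizer of that line, so it does vary with the line.
\end{rem}

\section{Galois groups of sparse systems}

\subsection{Logarithms of roots.}
Let $C\subset\C^A$ be the set of systems with $d$ simple roots. Simple roots survive perturbation, so no system has more than $d$ of them, $C$ is open in the usual topology, and the simple roots form a covering of $C$. The set $C$ contains a dense Zariski open set. A loop can be pushed off any proper algebraic subset, so replacing $C$ by such a Zariski open set does not change monodromy groups.

The pairs $(\xi,f)\in\C^n\times C$ such that $\exp\xi$ is a simple root of $f$ also form a covering of $C$. Its fiber $E\subset\C^n$ over a generic base point consists of $d$ cosets of $H$. Its monodromy commutes with translations by $H$, and so forms a group
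$$\Gamma\subset H\wr\sym_d.$$
The roots in the torus $\C^n/L$ form the set $E/L$. Therefore
\begin{equation}\label{eq:descend}
G_{L,A}\text{ is the image of }\Gamma\text{ in }(H/L)\wr\sym_d,\qquad H_\delta=\Gamma\cap H^d.
\end{equation}
We shall prove that $\Gamma=s^{-1}(\Lambda)$.

\begin{defin}
For $\xi,\eta\in E$ in different cosets, the \emph{swap} $(\xi,\eta)$ exchanges $\xi+h$ with $\eta+h$ for every $h\in H$, and fixes the other points of $E$.
\end{defin}

\begin{lemma}\label{lgen}
The swaps generate the kernel of $s:H\wr\sym_d\to H$.
\end{lemma}

\begin{proof}
Every swap lies in $\ker s$. With $\xi_i$ as in Definition \ref{defwr}, the swaps $(\xi_i,\xi_j)$ generate $\sym_d$. The product of $(\xi_i,\xi_j)$ and $(\xi_i,\xi_j+h)$ translates one of the two cosets by $h$ and the other by $-h$. Such products generate $H^d\cap\ker s$.
\end{proof}

\subsection{Pairs of roots.}
The next count will be applied to three different tuples. Let $M=(M_1,\ldots,M_m)$ be finite subsets of $\Z^k$ containing $0$, with ranks $r(I)$ defined as before. Consider
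$$P(M)=\{(x,y,f)\in\CC^k\times\CC^k\times\C^M\mid f(x)=f(y)=0\}.$$
Say that $M_i$ \emph{separates} $x$ and $y$ if $x^a\ne y^a$ for some $a\in M_i$. Let $P_I(M)\subset P(M)$ consist of the triples for which $M_i$ fails to separate $x$ and $y$ exactly when $i\in I$.

\begin{lemma}\label{lpairs}
The set $P_\varnothing(M)$ is a vector bundle over a Zariski open subset of $\CC^k\times\CC^k$. For every $I$,
$$\dim P_I(M)\leqslant\dim\C^M+2(k-m)+|I|-r(I).$$
\end{lemma}

\begin{proof}
Since $0\in M_i$, the linear conditions $f_i(x)=0$ and $f_i(y)=0$ on $f_i$ are independent if $M_i$ separates $x$ and $y$, and coincide otherwise. So on $P_I(M)$ the system $f$ satisfies $2m-|I|$ independent linear conditions for each $(x,y)$. The ratio $x/y$ lies in a subgroup of dimension $k-r(I)$, so $(x,y)$ varies in dimension at most $2k-r(I)$.
\end{proof}

Take $M=A$. If $0<|I|<n$, then $\dim P_I(A)<\dim\C^A$, because $A$ is irreducible. If $|I|=n$, then $x=y$ on $P_I(A)$, because $A$ is reduced. Hence there is a dense Zariski open set $C_\circ\subset\C^A$ of systems with exactly $d$ roots, all simple, such that
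\begin{equation}\label{eq:sep}
\text{every $A_i$ separates any two distinct roots of any $f\in C_\circ$.}
\end{equation}
We choose $C_\circ$ disjoint from the hypersurfaces $R_\gamma$, and take the base point in it.

\begin{lemma}\label{ltrans}
The group $\Gamma$ is transitive on ordered pairs of points of $E$ lying in different cosets.
\end{lemma}

\begin{proof}
Pull the bundle $P_\varnothing(A)$ back by $\exp\times\exp$. The new base is the complement of a proper analytic subset of $\C^n\times\C^n$, so the total space is a connected complex manifold. The condition $f\in C_\circ$ removes an analytic subset from it, so what remains is connected. By \eqref{eq:sep}, what remains is the set of all $(\xi,\eta,f)$ such that $\exp\xi$ and $\exp\eta$ are distinct roots of $f\in C_\circ$. This is a covering of $C_\circ$ whose fiber is the set of pairs in question. As it is connected, its monodromy is transitive.
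\end{proof}

\subsection{A collision of two roots.}
We need a classical fact. Let $Y\subset\CP^N$ be an irreducible curve of degree $d\geqslant2$, and let $S\subset Y$ be a finite set containing its singular points. Then \emph{some hyperplane misses $S$, has intersection multiplicity $2$ with $Y$ at one point, and meets $Y$ transversally at $d-2$ other points.}

Indeed, after a generic projection and an enlargement of $S$, we may assume $N=2$. By biduality \cite[Chapter 1]{GKZ}, the dual of $Y$ is an irreducible curve other than a line, and the multiple and inflectional tangents of $Y$ are among its singular points. So only finitely many tangents are multiple, are inflectional, or pass through a point of $S$. Any other tangent will do.

\begin{lemma}\label{lswap}
If $d\geqslant2$, then $\Gamma$ contains a swap.
\end{lemma}

\begin{proof}
Put $A'=(A_1,\ldots,A_{n-1})$ and choose a generic $f'\in\C^{A'}$. By Sard's theorem applied to the constant terms, $0$ is a regular value of $f'$. So $X=\{f'=0\}\subset T$ is a smooth curve, non-empty as $d>0$. For $n=1$, it is $T$ itself.

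\smallskip
{\it I: the curve $X$ is irreducible.} Put $e=\dim\C^{A'}+2$. By Lemma \ref{lpairs} and the irreducibility of $A$, the set $P(A')$ is the union of the irreducible $e$-dimensional variety $P_\varnothing(A')$ and of sets of smaller dimension. So any two $e$-dimensional constructible subsets of $P(A')$ meet.

As $f'$ varies in a suitable dense Zariski open set, the components of the curves $\{f'=0\}$ are parametrized by a finite algebraic covering of that set (Stein factorization). Hence the triples $(x,y,f')$ with $x$ and $y$ on the same component form a constructible set, and so do those with $x$ and $y$ on different components. If the generic curve were reducible, these two disjoint sets would both have dimension $e$, a contradiction.

\smallskip
{\it II: the last equation is a hyperplane section.} Define $\mu:X\to\CP^{|A_n|-1}$ by $\mu(x)=(x^a)_{a\in A_n}$, and let $Y$ be the closure of the image. Non-zero polynomials $f_n\in\C^{A_n}$ are the equations of hyperplanes. For generic $f_n$ we have $(f',f_n)\in C_\circ$. By \eqref{eq:sep}, the preimage of a generic hyperplane therefore consists of $d$ points with distinct images. Thus $Y$ is an irreducible curve of degree $d$, and $\mu:X\to Y$ is birational.

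Choose a finite set $S\subset Y$ such that $\mu$ is an isomorphism over $Y\setminus S$. The classical fact gives a polynomial $g\in\C^{A_n}$ whose restriction to $X$ has one double zero and $d-2$ simple zeros.

\smallskip
{\it III: the loop.} Near the double zero, $g=u^2$ for a local coordinate $u$ on $X$. For small $t\ne0$, the system $(f',g-t)$ belongs to $C$: it has the two simple roots $u=\pm\sqrt t$, and one near each simple zero of $g$. Let $t$ go once around $0$. The first two roots are exchanged within a small ball in $T$, and each of the others returns to its place within a small ball. Since $\exp$ is a trivial covering over each ball, the logarithms undergo a swap. Transport to the base point commutes with $H$, so it gives a swap in $\Gamma$.
\end{proof}

\subsection{The product of the roots.}
By Subsection \ref{ssres}, the hypersurface $R_\gamma$ depends only on the essential tuple $B$ of $\gamma$. Let $F_B$ be its irreducible equation. For $f\in C_\circ$, let $\Pi(f)\in T$ be the product of the roots of $f$.

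\begin{lemma}\label{lprod}
The hypersurfaces $\{F_B=0\}$ are pairwise distinct. For every $b\in\Z^n$ there is a constant $\kappa_b\ne0$ such that
$$\Pi(f)^b=\kappa_b\prod_BF_B(f)^{-v_B(b)}.$$
\end{lemma}

\begin{proof}
Let $\gamma\in\mathcal G_B$. Only the coefficients $c_{i,a}$ with $i\in K_\gamma$ and $a\in A_i^\gamma$ can occur in $F_B$. We check that each of them does, so that $F_B$ determines $B$. Take a generic $f$, so that $F_B(f)\ne0$. By the minimality of $K_\gamma$, we have $r_\gamma(I)\geqslant|I|$ for all $I\subset K_\gamma\setminus\{i\}$. So the $f_j^\gamma$, $j\in K_\gamma\setminus\{i\}$, have a common root $x$: complete them to a square system by generic affine linear equations and apply Bernstein's theorem. Changing $c_{i,a}$ alone, we can achieve $f_i^\gamma(x)=0$, and hence $F_B(f)=0$.

For the formula, let $\overline T$ be the normal projective toric variety of $\Delta$. Its boundary divisors are the closures of the orbits $T/T_\gamma$, where $\gamma$ runs over the primitive exterior facet normals. The monomial $x^b$ has order $-\gamma(b)$ along the divisor of $\gamma$ \cite[Section 3.3]{F93}.

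On the affine chart of a vertex $a_1+\ldots+a_n$ of $\Delta$, where $a_i\in A_i$, the monomials of $x^{-a_i}f_i$ are regular and one of them is $1$. So the equations $x^{-a_i}f_i(x)=0$ define a vector bundle $\overline U\subset\overline T\times\C^A$ over $\overline T$. Its restriction to the orbit $T/T_\gamma$ is $U_\gamma$. Hence the divisor of $x^b$ on $\overline U$ is $-\sum_\gamma\gamma(b)[\overline{U_\gamma}]$.

The projection $p:\overline U\to\C^A$ is proper and generically finite, and the norm of $x^b$ under $p$ is $\Pi^b$. For such a map, the divisor of the norm is the push-forward of the divisor \cite[Proposition 1.4]{F98}. By definition, $p_*[\overline{U_\gamma}]$ is $d_\gamma[R_\gamma]$ if $\gamma$ is essential, and $0$ otherwise. So the two sides of the formula have the same divisor on the affine space $\C^A$, and agree for a suitable constant $\kappa_b$.
\end{proof}

\subsection{Proof of Theorems \ref{thmain} and \ref{thEL}.}

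\begin{proof}[Proof of Theorem \ref{thmain}]
Conjugation by $g\in\Gamma$ takes the swap $(\xi,\eta)$ to the swap $(g\xi,g\eta)$. So $\Gamma$ contains all swaps, by Lemmas \ref{ltrans} and \ref{lswap}. By Lemma \ref{lgen}, it contains $\ker s$. (For $d=1$ this kernel is trivial.) It remains to find $s(\Gamma)$.

Let a loop $\alpha$ in $C_\circ$ induce $g\in\Gamma$. Along $\alpha$, the sum $\xi_1+\ldots+\xi_d$ is a continuous logarithm of $\Pi(f)$, and it increases by $s(g)$. Lemma \ref{lprod} therefore gives
$$s(g)=-\sum_Bw_B(\alpha)\,v_B,$$
where $w_B(\alpha)$ is the winding number of $F_B\circ\alpha$ around $0$. Thus $s(\Gamma)\subset\Lambda$.

Conversely, take a generic line in $\C^A$, and a small circle in it around a point where $F_B=0$. Joined to the base point, it gives a loop in $C_\circ$ with $w_B=1$ and all other winding numbers zero. So $s(\Gamma)=\Lambda$, and $\Gamma=s^{-1}(\Lambda)$. Both formulas now follow from \eqref{eq:descend}.
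\end{proof}

\begin{proof}[Proof of Theorem \ref{thEL}]
By Theorem \ref{thmain}, each of the equalities $H_\delta+L^d=H^d$ and $G_{L,A}=(H/L)\wr\sym_d$ is equivalent to $\Lambda+L=H$. This proves part 1.

Let $\gamma$ be a common normal, with essential tuple $B=(A_1^\gamma,\ldots,A_n^\gamma)$. Any vector in $\mathcal G_B$ is constant on the $(n-1)$-dimensional set $A_1^\gamma$, so it is $\pm\gamma$. If $-\gamma$ belonged to $\mathcal G_B$, then $\gamma$ would be constant on every $A_i$, and $A$ would not be reduced. Hence
\begin{equation}\label{eq:common}
d_\gamma\gamma=v_B\in\Lambda,
\end{equation}
which proves part 2.
\end{proof}

\subsection{Special cases.}

\begin{proof}[Proof of Corollary \ref{corspecial}]
Let $\gamma$ be a common normal. Shift each $A_i^\gamma$ to a set $M_i\subset\ker\gamma\simeq\Z^{n-1}$ containing $0$, and apply Lemma \ref{lpairs} with $m=n$ and $k=n-1$. For $|I|<n$ we have $r(I)\geqslant|I|$, so $\dim P_I(M)\leqslant\dim\C^M-2$. Thus, for a generic $f$ in the hypersurface $R_\gamma$, no $M_i$ separates two roots of $f^\gamma$ in $T/T_\gamma$. These roots therefore form one coset of the group $\{z\mid z^a=1\text{ for all }a\in\bigcup_iM_i\}$, whose order is the stated index.

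1) Every facet normal of $\Delta$ is a common normal. By \eqref{eq:common}, the vectors $d_\gamma\gamma$ generate $\Lambda$, and Theorem \ref{thmain} applies.

2) The negatives of the coordinate functions are common normals with $d_\gamma=1$, so $\Lambda=H$.

3) A rotation through a right angle takes $d_\gamma\gamma$ to a generator of the group spanned by the differences of points of the edge $A_1^\gamma$. Walking along the boundary from $0$, we write every boundary point of $A_1$ as a sum of such differences. So the rotated lattice $\Lambda$ is $\Z^2$, that is, $\Lambda=H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thuni}]
Take $n=1$, $A_1=\{0,a_1/q,\ldots,a_k/q\}$ and $L=q\Z$. The vector $\gamma=1$ is a common normal with $d_\gamma=1$, so $\Lambda=H$.
\end{proof}

\end{document}
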